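\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sli}{\mathbin{\#}}
\newcommand{\ol}{\overline}

\begin{document}

\title{A Slice Algebra with Extra Maximal Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniform algebra $A$ is constructed for which the maximal ideal space of the slice algebra $A\sli A$ is strictly larger than $\M_A\times\M_A$. Thus the product formula that Brudnyi proved for $H^\infty$ of the disc is false for general uniform algebras. It is shown to be false even for $H^\infty$ of a Riemann surface. An algebra with only trivial Gleason parts whose slice algebra has an analytic disc in its maximal ideal space is also obtained.
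\end{abstract}
\maketitle

\section{Introduction}

Let $A$ and $B$ be uniform algebras with maximal ideal spaces $\M_A$ and $\M_B$. Their \emph{slice algebra} $A\sli B$ consists of the continuous functions on $\M_A\times\M_B$ that belong to $A$ in the first variable and to $B$ in the second. These algebras were studied in the 1960s by Frank Birtel \cite{Birtel} and Larry Eifler \cite{Eifler}, when it was unknown whether $A\sli B$ always equals the uniformly closed tensor product $A\otimes B$. Equality holds if either factor has the approximation property. In general it fails, as one sees by combining Per Enflo's counterexample to the approximation problem \cite{Enflo} with a construction of H.~Milne \cite{Milne}. There remains the question whether the two algebras at least have the same maximal ideals, that is, whether
\begin{equation}\label{product}
\M_{A\sli B}=\M_A\times\M_B .
\end{equation}
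We show that the answer is no.

\begin{theorem}\label{main}
There exists a separable uniform algebra $A$ such that $\M_{A\sli A}\neq\M_A\times\M_A$. Moreover, $\M_{A\sli A}$ contains an analytic disc all of whose points agree on $A\otimes A$, and there are finitely many functions in $A\sli A$ that have no common zero on $\M_A\times\M_A$ and yet generate a proper ideal.
\end{theorem}

For the algebra $H^\infty$ of the disc, the question of the validity of \eqref{product} goes back to the mid 1960s. It was settled by Alexander Brudnyi \cite{Brudnyi}, who proved \eqref{product} for $A=H^\infty$ and arbitrary $B$ with no appeal to the approximation property. Further evidence for \eqref{product} is that a zero-free element of $A\sli B$ is always invertible, because each of its slices is. To our knowledge, neither a general proof nor a counterexample has been given before.

The extra maximal ideals in Theorem~\ref{main} do not depend on the presence of analytic structure in $\M_A$. They survive the process of adjoining square roots introduced by Brian Cole \cite{Cole}, and so passing to the slice algebra can create analytic structure where there was none.

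\begin{theorem}\label{parts}
There exists a separable uniform algebra $A$, with only trivial Gleason parts and with no nonzero bounded point derivations, such that $\M_{A\sli A}$ contains an analytic disc.
\end{theorem}

Brudnyi extends part of his results to certain Riemann surfaces, including those of finite type \cite[Section~9]{Brudnyi}. Our last theorem shows that for \eqref{product} some restriction on the surface is necessary.

\begin{theorem}\label{surface}
There exists a connected open Riemann surface $R$ such that \eqref{product} fails for $A=B=H^\infty(R)$.
\end{theorem}

The algebra in Theorem~\ref{main} is Milne's algebra on the dual ball of an explicit Banach space. The space comes with a kernel of square zero and trace one, which is Alexander Grothendieck's criterion \cite{Groth} for the failure of the approximation property. The kernel is built by telescoping, as are the traces of Enflo \cite{Enflo} and Alexander Davie \cite{Davie}. Any such kernel gives a linear functional on $A\sli A$ that agrees with a point evaluation on $A\otimes A$ but not everywhere. The difficulty is to make the functional multiplicative on all of $A\sli A$. To do this we use half-spaces of characters, as in the work of Henry Helson and David Lowdenslager \cite{HL}, and a variant of the Hardy martingales of D.~J.~H.~Garling \cite{Garling}. The half-space used at a given time is determined by the past of the two neighboring scales. This allows the telescoping, and it leaves distant scales independent, so that multiplicativity can be deduced from the zero--one law.

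For algebras of entire functions on a Banach space, homomorphisms that are not determined by their values on linear functions have been studied by Richard Aron, Cole, and Theodore Gamelin \cite{ACG} and by Andriy Zagorodnyuk \cite{Zag}, who states a general extension principle for them. Trees and diagonal integrals of kernels also occur in the recent preprint \cite{Hinf} on the failure of the approximation property for $H^\infty$. Our proofs do not rely on these works. We do not know whether \eqref{product} can fail for finitely generated uniform algebras.

Section~2 contains notation and two lemmas. Theorems~\ref{main}, \ref{parts}, and~\ref{surface} are then proved in Sections~3, 4, and~5, respectively.

\section{Preliminaries}

Every uniform algebra will be viewed as an algebra of functions on its maximal ideal space. We write $a\otimes b$ for the function $(x,y)\mapsto a(x)b(y)$. The open unit disc is denoted by $\D$ and the unit circle by $\T$. By an \emph{analytic disc} in $\M_A$ we mean a family $(\chi_s)_{s\in\D}$ of distinct points of $\M_A$ such that $\chi_s(a)$ is holomorphic in $s$ for each $a\in A$. A \emph{point derivation} at $x\in\M_A$ is a linear functional $\psi$ with $\psi(ab)=a(x)\psi(b)+b(x)\psi(a)$. Points $x$ and $y$ lie in the same \emph{Gleason part} exactly when
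\begin{equation}\label{gleason}
\sup\{|a(y)|: a\in A,\ \|a\|\le1,\ a(x)=0\}<1 .
\end{equation}
A part is \emph{trivial} if it is a single point. See \cite{Browder} for these notions.

The first lemma supplies $2^{d^2}$ half-spaces of characters on a torus of dimension $2d+1$, any two of which are separated by a character with small exponents. It is essential for us that the exponent $d^2$ grows faster than $d\log d$. Counts of this kind are familiar from the theory of threshold functions \cite{Muroga}.

Denote the coordinates on $\T^{2d+1}$ by $u_0,\dots,u_d,v_1,\dots,v_d$, and let $\Gamma_d$ be the set of monomials in these coordinates with all exponents in $\{-1,0,1\}$. Set $\cL_d=\{0,1,\dots,2^d-1\}^d$. For $a\in\cL_d$, let $\ell_a$ be the homomorphism from the character group of $\T^{2d+1}$ to $\Z$ determined by
\[
\ell_a(u_j)=2^j,\qquad \ell_a(v_i)=2a_i .
\]
In particular, $\ell_a(u_0)>0$ for every $a$.

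\begin{lemma}\label{orders}
For distinct $a,b\in\cL_d$ there is $\gamma_{a,b}\in\Gamma_d$ such that $\ell_a(\gamma_{a,b})>0>\ell_b(\gamma_{a,b})$.
\end{lemma}

\begin{proof}
Choose $i$ with $a_i\ne b_i$ and an odd integer $m$ between $2a_i$ and $2b_i$. Write $m=\sum_{j=0}^d\varepsilon_j2^j$ with $\varepsilon_j\in\{0,1\}$, and put $\gamma=v_i\prod_j u_j^{-\varepsilon_j}$. Then $\ell_a(\gamma)=2a_i-m$ and $\ell_b(\gamma)=2b_i-m$ are nonzero and have opposite signs. Take $\gamma_{a,b}$ to be $\gamma$ or $\ol\gamma$.
\end{proof}

Now let $X$ be a separable complex Banach space, and let $\B$ be the closed unit ball of $X^*$. With the weak-star topology, $\B$ is compact and metrizable. Let $\cO(\B)$ be the algebra of continuous functions on $\B$ that are holomorphic on the open unit ball of each finite-dimensional subspace of $X^*$. Let $\cP_m$ be the space of functions on $X^*$ that are weak-star continuous on bounded sets and restrict to a holomorphic polynomial of degree at most $m$ on each finite-dimensional subspace. This space is translation invariant. The following facts are standard (compare \cite{ACG}).

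\begin{lemma}\label{poly}
{\rm(i)} If $p\in\cP_m$ and $y_1,\dots,y_n\in X^*$, then there are $p_\alpha\in\cP_{m-|\alpha|}$ such that
\[
p\Bigl(x+\sum_i z_iy_i\Bigr)=p(x)+\sum_{0<|\alpha|\le m}z^\alpha p_\alpha(x)\qquad(x\in X^*,\ z\in\C^n).
\]
{\rm(ii)} The restrictions to $\B$ of the members of $\bigcup_m\cP_m$ are uniformly dense in $\cO(\B)$.
\end{lemma}

\begin{proof}
The expansion in (i) and the bound on the degrees come from Taylor's formula. By Lagrange interpolation in $z$, each $p_\alpha$ is a finite linear combination of translates of $p$, so it has the required continuity.

For (ii), let $G\in\cO(\B)$ and put $G_m(x)=\frac1{2\pi}\int_0^{2\pi}G(e^{i\phi}x)e^{-im\phi}\,d\phi$. This function is continuous on $\B$. On each finite-dimensional section it vanishes if $m<0$, and it is the $m$-th term of the Taylor series of $G$ if $m\ge0$. In the latter case it therefore extends by homogeneity to a member of $\cP_m$. Since $\T$ acts continuously on the compact space $\B$, the Fej\'er means of $\sum G_m$ converge uniformly to $G$.
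\end{proof}

\section{A Counterexample to the Product Formula}

In this section we prove Theorem~\ref{main}. We first define a probability space and a Banach space $X$ of functions on it.

For $k\ge1$, let $D_k$ be the set of the $2^{k-1}$ odd multiples of $2^{-k}$ in $(0,1)$. Put $D_0=\emptyset$ and $D=\bigcup_k D_k$. The elements of $D$ will be called \emph{times}, and those of $D_k$ will be said to have \emph{level} $k$. Set $d_k=2^{4k+9}$ and
\[
\Omega=\prod_{k\ge1}\ \prod_{t\in D_k}\T^{2d_k+1},
\]
and let $\mu$ be the Haar probability measure on $\Omega$. Points of $\Omega$ are written $\omega=(\omega_t)_{t\in D}$.

Divide each circle factor of $\T^{2d_k+1}$ into $2^{5k+14}$ equal half-open arcs, and call the products of these arcs \emph{cells}. Let $c_t(\omega)$ be the cell containing $\omega_t$. Since $2\pi(2d_k+1)2^{-5k-14}<2^{-k}$, we have, for $t\in D_k$ and $\gamma\in\Gamma_{d_k}$,
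\begin{equation}\label{cell}
\bigl|\gamma(\omega_t)\ol{\gamma(\eta_t)}-1\bigr|\le2^{-k}\quad\text{whenever } c_t(\omega)=c_t(\eta).
\end{equation}

For $t\in D_k$, consider the list of the cells $c_s(\omega)$ with $s<t$ and $s\in D_{k-1}\cup D_{k+1}$. The base two logarithm of the number of possible lists is at most
\[
2\cdot2^{k}(2d_{k+1}+1)(5k+19)\le2^{5k+16}(5k+19)\le2^{8k+18}=d_k^2 .
\]
We may therefore fix an injection of the set of lists into $\cL_{d_k}$. Let $a_t(\omega)\in\cL_{d_k}$ be the image of the list belonging to $\omega$.

An \emph{elementary function at time} $t\in D_k$ is a function $\varphi(\omega)\gamma(\omega_t)$, where $\gamma$ is a character of $\T^{2d_k+1}$ and $\varphi$ is a bounded Borel function of $(\omega_s)_{s<t}$ such that
\[
\varphi(\omega)=0\quad\text{unless}\quad\ell_{a_t(\omega)}(\gamma)>0 .
\]
It is called \emph{basic} if, in addition, $\gamma\in\Gamma_{d_k}$ and $\varphi$ depends only on the cells $c_s(\omega)$ with $s<t$ and $s\in D_{k-1}\cup D_k\cup D_{k+1}$. Let $H$ be the closed span in $L^2(\mu)$ of the constants and the elementary functions. Let $X_t$ be the finite-dimensional space spanned by the basic functions at time $t$, and let $X$ be the closed span of $\bigcup_t X_t$ in the supremum norm on $\Omega$. Then $X$ is separable, and each of its members has integral zero. From now on $\B$, $\cO(\B)$, and $\cP_m$ refer to this space, and $\delta_\omega\in\B$ denotes evaluation at $\omega$.

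For $0\le t\le1$, let $E_t$ and $E_{t-}$ denote integration over the coordinates $\omega_s$ with $s>t$ and with $s\ge t$, respectively. On bounded Borel functions these operators are defined pointwise and do not increase the supremum norm. For $t\in D$, put $\Delta_t=E_t-E_{t-}$. On $L^2(\mu)$ this is the orthogonal projection onto the closed span of those characters of $\Omega$ whose last nontrivial component is at time $t$. Hence
\begin{equation}\label{expansion}
g=\int g\,d\mu+\sum_{t\in D}\Delta_tg\qquad(g\in L^2(\mu)).
\end{equation}
An elementary function at time $s$ is fixed by $E_t$ if $s\le t$ and is annihilated by $E_t$ if $s>t$. It is also annihilated by $E_{s-}$. The operator $\Delta_t$ projects $X$ onto $X_t$ and annihilates $X_s$ for $s\ne t$.

\begin{lemma}\label{mult}
If $g,h\in H$ and $0\le t\le1$, then $E_t(gh)=(E_tg)(E_th)$ almost everywhere. In particular, $\int gh\,d\mu=\int g\,d\mu\int h\,d\mu$.
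\end{lemma}

\begin{proof}
Both sides are continuous bilinear maps from $L^2\times L^2$ to $L^1$, so we may assume that $g$ and $h$ are elementary. Then $gh$ is elementary at the later of their two times. (If the times are equal, this is because $\ell_a$ is a homomorphism.) If the later time is at most $t$, both sides equal $gh$. Otherwise both sides vanish. The last assertion is the case $t=0$.
\end{proof}

\begin{lemma}\label{kernel}
There is a bilinear form $f$ on $X^*$ that is continuous on $\B\times\B$ and satisfies $f(\delta_\omega,\delta_\omega)=1$ for every $\omega\in\Omega$.
\end{lemma}

\begin{proof}
For $\omega,\eta\in\Omega$, let $\theta_k=\theta_k(\omega,\eta)$ be the least $t\in D_k$ with $c_t(\omega)\ne c_t(\eta)$, and let $\theta_k=1$ if there is no such $t$. For any $\beta\in[0,1]$ and any choice of characters $\gamma_t\in\Gamma_{d_k}$,
\begin{equation}\label{estimate}
\Bigl|\,2^{1-k}\sum_{\substack{t\in D_k\\ \beta<t\le\theta_k}}\gamma_t(\omega_t)\ol{\gamma_t(\eta_t)}\ -\ (\theta_k-\beta)^+\Bigr|\le7\cdot2^{-k}.
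\end{equation}
To see this, replace each term of the sum by $1$. By \eqref{cell}, the terms with $t<\theta_k$ produce a total error of at most $2^{-k}$. The term with $t=\theta_k$, if present, produces an error of at most $4\cdot2^{-k}$. Finally, $2^{1-k}$ times the number of terms differs from $(\theta_k-\beta)^+$ by at most $2\cdot2^{-k}$.

Suppose that $k,l\ge1$ and $|k-l|=1$. If $t\in D_k$ and $\theta_l<t$, then $a_t(\omega)\ne a_t(\eta)$. Using Lemma~\ref{orders}, we can thus define
\[
L_{k,l}(\omega,\eta)=2^{1-k}\sum_{\substack{t\in D_k\\ \theta_l<t\le\theta_k}}\gamma_t(\omega_t)\ol{\gamma_t(\eta_t)},\qquad\gamma_t=\gamma_{a_t(\omega),a_t(\eta)} .
\]
The condition $\theta_l<t\le\theta_k$ and the character $\gamma_t$ depend only on the cells of $\omega$ and $\eta$ at times before $t$ of levels $k-1$, $k$, and $k+1$. Moreover, $\ell_{a_t(\omega)}(\gamma_t)>0$ and $\ell_{a_t(\eta)}(\ol{\gamma_t})>0$. Consequently, when either variable is fixed, $L_{k,l}$ is a finite sum of basic functions of the other. The same is then true of
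\[
F_k=L_{k,k+1}-L_{k+1,k}.
\]
By \eqref{estimate},
\[
|F_k-(\theta_k-\theta_{k+1})|\le11\cdot2^{-k}.
\]
It follows that the functions $\kappa_n=F_1+\dots+F_{n-1}+\theta_n$ converge uniformly on $\Omega\times\Omega$ to a function $\kappa$. On the diagonal, every $\theta_k$ equals $1$ and every $F_k$ vanishes, so $\kappa(\omega,\omega)=1$.

We claim that $\kappa(\cdot,\eta)$ and $\kappa(\omega,\cdot)$ belong to $X$. Put
\[
Y_n(\omega,\eta)=2^{1-n}\sum_{\substack{t\in D_n\\ t\le\theta_n}}u_0(\omega_t)\ol{u_0(\eta_t)} .
\]
Since $\ell_a(u_0)>0$ for all $a$, both $Y_n(\cdot,\eta)$ and $\ol{Y_n}(\omega,\cdot)$ are in $X$. Since $\theta_n$ is real, \eqref{estimate} shows that both $Y_n$ and $\ol{Y_n}$ are within $7\cdot2^{-n}$ of $\theta_n$. So every slice of $\kappa_n$ is within $7\cdot2^{-n}$ of $X$, and the claim follows.

Each $\kappa_n$ is a finite sum of products of a bounded function of $\omega$ and a bounded function of $\eta$. Hence the set $\{\kappa(\cdot,\eta):\eta\in\Omega\}$ is totally bounded in $X$. The linear map $T$ from $X^*$ to the bounded functions on $\Omega$ given by $(Tx)(\eta)=x\bigl(\kappa(\cdot,\eta)\bigr)$ is therefore weak-star to norm continuous on $\B$. We have $T\delta_\omega=\kappa(\omega,\cdot)\in X$, and by the Hahn--Banach theorem the absolutely convex hull of the points $\delta_\omega$ is dense in $\B$. Thus $T$ takes its values in $X$. The form $f(x,y)=y(Tx)$ has the required properties.
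\end{proof}

The next lemma is where we use the fact that a basic function involves only three consecutive levels.

\begin{lemma}\label{hardy}
For every $m$ and every $p\in\cP_m$, the function $\omega\mapsto p(\delta_\omega)$ belongs to $H$.
\end{lemma}

\begin{proof}
Call a set $J\subset D$ \emph{admissible} if it differs by a finite set from the intersection of $D$ with an interval, possibly empty. For such $J$, the operator $h\mapsto\sum_{t\in J}\Delta_th$ on the span of the spaces $X_t$ is a finite linear combination of operators $E_s$ and $E_{s-}$. Hence the formula
\[
x_J(\omega)(h)=\sum_{t\in J}(\Delta_th)(\omega)
\]
extends by continuity to define a bounded, weak-star Borel map $x_J:\Omega\to X^*$. These maps are additive in $J$ and have the following properties.
\begin{itemize}
\item[(a)] $x_D(\omega)=\delta_\omega$.
\item[(b)] If $J\subset(0,t)$, then $x_J$ depends only on $(\omega_s)_{s<t}$.
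\item[(c)] If all times in $J$ have level greater than $k$, then $x_J$ depends only on the coordinates of level at least $k$.
\item[(d)] If $J$ is finite, then $x_J(\omega)$ is a finite sum $\sum_ie_i(\omega)y_i$, where $y_i\in X^*$ and each $e_i$ is a basic function at a time in $J$.
\end{itemize}
For (d), choose a basis of each $X_t$ consisting of basic functions, and let the $y_i$ be the corresponding coordinates of $\Delta_t:X\to X_t$.

We show by induction on $m$ that $p(x_J)\in H$ for all $p\in\cP_m$ and all admissible $J$. The case $m=0$ is trivial. Assume the assertion for smaller degrees, and fix $p\in\cP_m$, an admissible set $J$, and $t\in D$. Put $J^-=J\cap(0,t)$ and $J^+=J\cap(t,1)$.

We first prove that
\begin{equation}\label{constant}
E_t\,q(x_{J^+})\ \text{ is constant almost everywhere, for each } q\in\cP_m .
\end{equation}
Let $J_k$ be obtained from $J^+$ by removing the finitely many times of level at most $k$. By (d) and Lemma~\ref{poly}(i),
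\[
q(x_{J^+})=q(x_{J_k})+\sum_{\alpha\ne0}e^\alpha q_\alpha(x_{J_k}),
\]
where $q_\alpha\in\cP_{m-1}$ and each $e^\alpha=\prod_ie_i^{\alpha_i}$ is elementary at a time later than $t$. Thus $E_te^\alpha=0$. By the induction hypothesis $q_\alpha(x_{J_k})\in H$, so Lemma~\ref{mult} gives
\[
E_t\,q(x_{J^+})=E_t\,q(x_{J_k})\quad\text{almost everywhere.}
\]
By (c), the right side depends only on the coordinates of level at least $k$. Since $k$ is arbitrary and the levels are independent, Kolmogorov's zero--one law yields \eqref{constant}.

Define $\tilde p(x)=\int p(x+x_{J^+})\,d\mu$. Then $\tilde p\in\cP_m$. Applying \eqref{constant} to the translates of $p$, we find that for each $x\in X^*$,
\[
\bigl(E_t\,p(x+x_{J^+})\bigr)(\omega)=\tilde p(x)
\]
for almost every $\omega$. For fixed $\omega$, both sides are weak-star continuous in $x$ on bounded sets, by dominated convergence. Because balls in $X^*$ are separable in this topology, the exceptional null set can be chosen independent of $x$. We may therefore substitute for $x$ a function of $(\omega_s)_{s\le t}$, and we obtain
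\[
E_t\,p(x_J)=\tilde p\bigl(x_{J^-}+x_{J\cap\{t\}}\bigr)=\tilde p(x_{J^-})+\sum_{\alpha\ne0}e^\alpha\,\tilde p_\alpha(x_{J^-})
\]
almost everywhere. Here we have again used (d) and Lemma~\ref{poly}(i). The $e_i$ are now basic functions at time $t$, and the sum is empty if $t\notin J$. By (b), the first term on the right is fixed by $E_{t-}$, and each term of the sum is elementary at time $t$. So $\Delta_t\,p(x_J)$ equals this sum and lies in $H$. As $t\in D$ was arbitrary, \eqref{expansion} shows that $p(x_J)\in H$.
\end{proof}

Combining Lemmas~\ref{poly}(ii), \ref{mult}, and~\ref{hardy} gives the following.

\begin{corollary}\label{character}
The functional $G\mapsto\int G(\delta_\omega)\,d\mu(\omega)$ is multiplicative on $\cO(\B)$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
Following Milne, let $A$ be the uniform algebra on $\B$ generated by $X$. It is separable. A multiplicative linear functional on $A$ is determined by its restriction to $X$, which has norm at most one, so $\M_A=\B$.

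Let $g\in A\sli A$. On the product of the open unit ball of a finite-dimensional subspace with itself, $g$ is continuous and separately holomorphic, hence holomorphic. Thus for $|s|\le1$ the function $x\mapsto g(sx,x)$ is in $\cO(\B)$. By Corollary~\ref{character},
\[
\chi_s(g)=\int g(s\delta_\omega,\delta_\omega)\,d\mu(\omega)
\]
defines a point of $\M_{A\sli A}$. Clearly $\chi_s(g)$ is holomorphic for $s\in\D$. For $h\in X$ we have $\chi_s(h\otimes1)=\chi_s(1\otimes h)=0$, so on $A\otimes A$ each $\chi_s$ is evaluation at $(0,0)$.

The slices of the form $f$ of Lemma~\ref{kernel} are linear and continuous on $\B$, so they lie in $X$ by the Krein--\v Smulian theorem. Thus $f\in A\sli A$, and
\[
\chi_s(f)=s,\qquad f(0,0)=0 .
\]
Hence $(\chi_s)_{s\in\D}$ is an analytic disc, and $\chi_s$ is not a point evaluation unless $s=0$.

Finally, choose $h_1,\dots,h_n\in X$ so that every member of the compact set $\{f(\cdot,y):y\in\B\}$ is within $1/2$ of some $h_i$. Then $|f|\le1/2$ wherever all the functions $h_i\otimes1$ vanish. So $h_1\otimes1,\dots,h_n\otimes1$, and $1-f$ have no common zero on $\B\times\B$, although they all lie in the kernel of $\chi_1$.
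\end{proof}

\section{Analytic Discs from an Algebra\\ with Only Trivial Gleason Parts}

Here we deduce Theorem~\ref{parts}. We use Cole's method \cite{Cole} of adjoining square roots and averaging over fibers, as presented in \cite[Sections~3 and~4]{CGI}. The roots are chosen to be nonzero at a base point, which makes it possible to extend the functionals $\chi_s$ holomorphically in $s$.

Let $A_0$ be the algebra of Section~3, let $M_0=\B$, and let $x_0=0$. Suppose we are given a separable uniform algebra $A_n$ with maximal ideal space $M_n$, a point $x_n\in M_n$, and a function $a_n\in A_n$ with $a_n(x_n)\ne0$. Put
\[
M_{n+1}=\{(x,z)\in M_n\times\C:z^2=a_n(x)\},
\]
and choose $x_{n+1}\in M_{n+1}$ lying over $x_n$. Functions on $M_n$ will be regarded as functions on $M_{n+1}$. Let $A_{n+1}$ be the uniform algebra generated by $A_n$ and the function $r(x,z)=z$. Its maximal ideal space is $M_{n+1}$, and it is invariant under the involution $\sigma(x,z)=(x,-z)$. The contraction $Q_n:C(M_{n+1})\to C(M_n)$ given by $Q_nh=(h+h\circ\sigma)/2$ maps the dense subspace $A_n+rA_n$ of $A_{n+1}$ onto $A_n$. Hence $Q_nA_{n+1}=A_n$, and the even functions in $A_{n+1}$ are exactly those in $A_n$.

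Each $A_n$ has a countable dense subset consisting of functions that do not vanish at $x_n$. By a diagonal enumeration, we arrange that each of these functions occurs as $a_j$ for some $j\ge n$. Let $M$ be the inverse limit of the spaces $M_n$, and let $A$ be the closure of $\bigcup A_n$ in $C(M)$. Then $A$ is separable, $\M_A=M$, and the squares are dense in $A$.

We recall why this rules out analytic structure. Let $x\in M$, and let $h\in A$ vanish at $x$. If $g_j^2\to h$, then $g_j(x)\to0$, so $(g_j-g_j(x))^2\to h$. It follows that every bounded point derivation at $x$ vanishes. It also follows that for $y\ne x$, the supremum $c>0$ in \eqref{gleason} satisfies $c\le c^2$, so that $c=1$. Thus all Gleason parts of $A$ are trivial.

Put $S_n=A_n\sli A_n$. Suppose that for each $s\in\D$ the functional $\chi_s$ has been extended to a point of $\M_{S_n}$, holomorphically in $s$, and that on $A_n\otimes A_n$ it is evaluation at $(x_n,x_n)$. Say that $g\in S_{n+1}$ has \emph{parity} $(i,j)$, where $i$ and $j$ are nonnegative integers, if
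\[
g(\sigma x,y)=(-1)^ig(x,y),\qquad g(x,\sigma y)=(-1)^jg(x,y).
\]
Then $(r^i\otimes r^j)g$ is even in each variable and so belongs to $S_n$. With $\rho=r(x_{n+1})\ne0$, define
\[
\chi_s(g)=\rho^{-i-j}\chi_s\bigl((r^i\otimes r^j)g\bigr).
\]
This depends only on $i$ and $j$ modulo $2$, because $\chi_s(a_n\otimes1)=\chi_s(1\otimes a_n)=\rho^2$. Since $S_{n+1}$ is the direct sum of the four parity classes, we obtain a linear extension of $\chi_s$ to $S_{n+1}$. It is multiplicative because parities add, and it is holomorphic in $s$. It sends $r\otimes1$ and $1\otimes r$ to $\rho$, so on $A_{n+1}\otimes A_{n+1}$ it is evaluation at $(x_{n+1},x_{n+1})$. By induction, $\chi_s$ is defined on $\bigcup S_n$, where it has norm one.

It remains to check that $\bigcup S_n$ is dense in $A\sli A$. The compositions $Q_nQ_{n+1}\cdots Q_j$ determine a positive unital projection $P_n:C(M)\to C(M_n)$ with $P_nA=A_n$. Write $(P_nh)(x)=\int h\,d\nu_{n,x}$, where $\nu_{n,x}$ is a probability measure, and for $g\in C(M\times M)$ put
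\[
g_n(x,y)=\iint g\,d\nu_{n,x}\,d\nu_{n,y}.
\]
Then $g_n$ is continuous and $g_n\to g$ uniformly. Indeed, this is clear when $g$ is a finite sum of functions $h\otimes h'$ with $h,h'\in\bigcup C(M_j)$, and such sums are dense. If $g\in A\sli A$, then $y'\mapsto g(\cdot,y')$ is a continuous map into $A$, so
\[
g_n(\cdot,y)=P_n\Bigl(\int g(\cdot,y')\,d\nu_{n,y}(y')\Bigr)\in A_n .
\]
The same holds in the other variable, so $g_n\in S_n$.

Thus the $\chi_s$ extend to points of $\M_{A\sli A}$, still holomorphically in $s$. They are distinct because $\chi_s(f)=s$. This proves Theorem~\ref{parts}.\hfill$\square$

\section{A Counterexample on a Riemann Surface}

For Theorem~\ref{surface} we transfer the functional $\chi_1$ to a Riemann surface. As in Cole's counterexample to the corona theorem (see \cite{Gamelin}), the surface is made by joining a sequence of bordered surfaces. We use the following theorem of Errett Bishop \cite{Bishop}. If $K$ is a compact subset of an open Riemann surface, and no component of its complement is relatively compact, then each function continuous on $K$ and holomorphic in its interior is a uniform limit on $K$ of functions holomorphic on the surface.

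\begin{lemma}\label{transfer}
Let $Z$ be a separable infinite-dimensional Banach space with open unit ball $U$. There exist a connected open Riemann surface $R$, a bounded holomorphic map $\pi:R\to Z$, and a unital homomorphism $\Theta:H^\infty(R)\to H^\infty(U)$ such that $\Theta(\lambda\circ\pi)=\lambda|_U$ for all $\lambda\in Z^*$.
\end{lemma}

\begin{proof}
Choose a linearly independent sequence with dense span in $Z$. Identify the span of its first $n$ terms with $\C^n$, and put $U_n=U\cap\C^n$. Let $\Lambda_{n,m}$ be the finite set of points of $U_n$ with all coordinates in $2^{-m}(\Z+i\Z)$. Let $p=p_{n,m}$ be a polynomial in one variable with simple zeros that vanishes at every coordinate of every point of $\Lambda_{n,m}$. For $\tau>0$, consider
\[
W=\{(z,\zeta)\in\C^n\times\C:(\zeta-j)\,p(z_j)=\tau\ \text{ for } j=1,\dots,n\}.
\]
The differentials of the defining functions are independent at a point of $W$ unless $p'(z_i)=p'(z_j)=0$ for some $i\ne j$. In that case $i+\tau/p(z_i)=j+\tau/p(z_j)$, which is impossible for small $\tau$ because the critical values of $p$ are nonzero. For each $n$ and $m$, let $\tau$ run through a sequence of such small values tending to $0$. In the smooth curve $W$, choose a compact bordered surface $V_{n,m,\tau}$, possibly disconnected, on which $\|z\|<2$ and whose interior contains all points of $W$ with $\|z\|\le1$ and $|\zeta|\le1/\tau$.

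\smallskip
\noindent\emph{Step 1: The surface.}
List the components of all the $V_{n,m,\tau}$ as $V_1,V_2,\dots$, and let $\pi_i:V_i\to Z$ be the map $(z,\zeta)\mapsto z$. Put $R_1=V_1$ and $\sigma_1=\pi_1$. Suppose that $R_i$ is a compact connected bordered surface, and that $\sigma_i$ is a holomorphic map from a neighborhood of $R_i$ into a finite-dimensional subspace of $Z$ with $\|\sigma_i\|<2$. Form a connected sum of open neighborhoods of $R_i$ and $V_{i+1}$, away from these two sets, and join the two sets by a smooth arc. The maps $\sigma_i$ and $\pi_{i+1}$ extend continuously over the arc, with values of norm less than $2$ in a finite-dimensional subspace. By Bishop's theorem, applied in a regular neighborhood of the union, the resulting map can be approximated within $2^{-i}$ by a map $\sigma_{i+1}$ that is holomorphic near the union and has norm less than $2$. Let $R_{i+1}$ be a small compact connected bordered neighborhood of the union.

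Set $R=\bigcup R_i$ and $\pi=\lim\sigma_i$. Then $\pi$ is bounded and holomorphic, and $\|\pi-\pi_i\|\le2^{2-i}$ on $V_i$. In particular, for fixed $n$ and $m$,
\begin{equation}\label{close}
\sup_{V_{n,m,\tau}}\|\pi-z\|\to0\quad\text{as }\tau\to0 .
\end{equation}
In the remaining steps, limits are taken along a fixed nonprincipal ultrafilter on the positive integers. By Montel's theorem, uniformly bounded sequences of holomorphic functions then converge locally uniformly. Fix $g\in H^\infty(R)$.

\smallskip
\noindent\emph{Step 2: The limit $\tau\to0$.}
Fix $n$, $m$, and $v\in\Lambda_{n,m}$. Let $\phi_j$ be the local inverse of $p$ with $\phi_j(0)=v_j$, and put
\[
\alpha_\tau(\zeta)=\Bigl(\phi_1\Bigl(\frac{\tau}{\zeta-1}\Bigr),\dots,\phi_n\Bigl(\frac{\tau}{\zeta-n}\Bigr),\zeta\Bigr).
\]
For small $\tau$, this maps any given compact subset of $\C\setminus\{1,\dots,n\}$ into $V_{n,m,\tau}$, and its $z$-component tends to $v$. The limit of $g\circ\alpha_\tau$ is a bounded holomorphic function on $\C\setminus\{1,\dots,n\}$, hence a constant. Call this constant $g_{n,m}(v)$.

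Let $L$ be the complex line through $v$ in the $j$-th coordinate direction. For $z\in L$ with $p(z_j)\ne0$, let $\beta_\tau(z)$ be the point of $W$ that has $j$-th coordinate $z_j$, has $\zeta=j+\tau/p(z_j)$, and has $i$-th coordinate $\phi_i(\tau/(\zeta-i))$ for $i\ne j$. The map $\beta_\tau$ depends on $L$ but not on the choice of $v\in L\cap\Lambda_{n,m}$. For small $\tau$, it sends any given compact subset of $\{z\in L\cap U_n:p(z_j)\ne0\}$ into $V_{n,m,\tau}$. The limit of $g\circ\beta_\tau$ extends across the finitely many punctures to a holomorphic function $g_L$ on $L\cap U_n$ with $|g_L|\le\|g\|$.

We claim that $g_L(v)=g_{n,m}(v)$. Fix a small $r>0$. For small $\tau$, the map $\alpha_\tau$ sends the whole annulus $\tau/r\le|\zeta-j|\le r$ into $V_{n,m,\tau}$, so $g\circ\alpha_\tau$ has the same mean over the two boundary circles. The mean over the outer circle tends to $g_{n,m}(v)$. On the inner circle we have $\alpha_\tau(j+\tau/w)=\beta_\tau(z(w))$, where $|w|=r$ and $z(w)$ is the point of $L$ with $j$-th coordinate $\phi_j(w)$. So the mean over the inner circle tends to the mean of $g_L(z(w))$, which is $g_L(v)$. This proves the claim.

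\smallskip
\noindent\emph{Step 3: The limits $m\to\infty$ and $n\to\infty$.}
Put $g_n=\lim_mg_{n,m}$ on the dense subset $\bigcup_m\Lambda_{n,m}$ of $U_n$. Apply the Cauchy estimates to the functions $g_L$, changing one coordinate at a time. This shows that on each closed polydisc in $U_n$, the functions $g_{n,m}$ are Lipschitz with a constant independent of $m$. Hence $g_n$ extends continuously to $U_n$. By Step~2, it is holomorphic on each line in a coordinate direction through a point of $\bigcup_m\Lambda_{n,m}$. By continuity it is separately holomorphic, and so holomorphic, on $U_n$. Also $|g_n|\le\|g\|$.

By the Schwarz lemma, the functions $g_n$ are Lipschitz on $rU_n$ for each $r<1$, uniformly in $n$. Therefore $\lim_ng_n$ extends from $\bigcup U_n$ to a bounded holomorphic function $\Theta g$ on $U$. Each of the three limits preserves sums, products, and constants, so $\Theta$ is a unital homomorphism. If $g=\lambda\circ\pi$, then $g_{n,m}(v)=\lambda(v)$ by \eqref{close}, and so $\Theta g=\lambda|_U$.
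\end{proof}

Since $X^*$ need not be separable, we factor the form $f$ of Lemma~\ref{kernel} through a separable space by a standard interpolation argument.

\begin{lemma}\label{factor}
There exist a separable Banach space $Z$, a linear map $\Phi:X^*\to Z$ that is weak-star to norm continuous on $\B$, and a compact operator $K:Z\to Z^*$ such that $f(x,y)=(K\Phi x)(\Phi y)$.
\end{lemma}

\begin{proof}
Put $N(x)=\sup_{y\in\B}(|f(x,y)|+|f(y,x)|)$. Then $N(x)\le C\|x\|$ for some constant $C$, and $N$ tends to zero along bounded weak-star null sequences. Set
\[
\nu(x)=\|x\|^{2/3}N(x)^{1/3},\qquad\nu'(x)=\|x\|^{1/2}N(x)^{1/2}\le C^{1/6}\nu(x).
\]
Let $|x|$ be the infimum of $\sum\nu(x_i)$ over all finite decompositions $x=\sum x_i$. Let $Z$ be the Banach space associated with this seminorm, and let $\Phi$ be the canonical map. Since $|x|\le\nu(x)$, the map $\Phi$ has the stated continuity. Hence $\Phi(\B)$ is compact and $Z$ is separable.

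We have
\[
|f(x,y)|\le\min\{N(x)\|y\|,\ \|x\|N(y)\}\le\nu'(x)\nu'(y).
\]
So $f$ induces a bounded operator $K:Z\to Z^*$, and $\|K\Phi x\|\le C^{1/6}\nu'(x)$. If $\nu(x)\le1$ and $\|x\|\ge r$, then $\nu'(x)\le r^{-1/2}$. Since $K\Phi(r\B)$ is compact for each $r$, it follows that $K\Phi$ maps the set $\{\nu\le1\}$ onto a totally bounded set. The convex hull of $\{\nu\le1\}$ contains $\{x:|x|<1\}$, so $K$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surface}]
Take $Z$, $\Phi$, and $K$ as in Lemma~\ref{factor}. The space $Z$ is infinite-dimensional, since otherwise $f$ would lie in the algebra $A\otimes A$ of Section~3. After rescaling $\Phi$ and $K$, we may assume that $\Phi(\B)\subset\frac12U$. Take $R$, $\pi$, and $\Theta$ as in Lemma~\ref{transfer}. Write $M$ for the maximal ideal space of $H^\infty(R)$, and put $S=H^\infty(R)\sli H^\infty(R)$. Define $\psi:U\to M$ and $\hat\pi:M\to Z^{**}$ by
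\[
\psi(z)(g)=(\Theta g)(z),\qquad\hat\pi(\xi)(\lambda)=\xi(\lambda\circ\pi).
\]
Then $\hat\pi$ is bounded and weak-star continuous, and $\hat\pi(\psi(z))=z$.

For $g\in S$, the function $g(\psi(z),\psi(w))$ is bounded and separately holomorphic on $U\times U$, hence Lipschitz on $\frac12U\times\frac12U$. So the function $x\mapsto g(\psi(\Phi x),\psi(\Phi x))$ is in $\cO(\B)$. By Corollary~\ref{character},
\[
\chi(g)=\int g\bigl(\psi(\Phi\delta_\omega),\psi(\Phi\delta_\omega)\bigr)\,d\mu(\omega)
\]
defines a point of $\M_S$. For $\lambda\in Z^*$, the linear functional $\lambda\circ\Phi$ is continuous on $\B$ and so is given by an element of $X$. Consequently,
\begin{equation}\label{zero}
\chi\bigl((\lambda\circ\pi)\otimes1\bigr)=\int\lambda(\Phi\delta_\omega)\,d\mu(\omega)=0 .
\end{equation}

Because $K$ is compact, $K^{**}$ maps $Z^{**}$ into $Z^*$ and is weak-star to norm continuous on bounded sets. Hence
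\[
F(\xi,\xi')=\hat\pi(\xi')\bigl(K^{**}\hat\pi(\xi)\bigr)=\hat\pi(\xi)\bigl(K^*\hat\pi(\xi')\bigr)
\]
is continuous on $M\times M$. Each of its slices has the form $\lambda\circ\pi$ with $\lambda\in Z^*$, so $F\in S$. Moreover,
\[
\chi(F)=\int f(\delta_\omega,\delta_\omega)\,d\mu(\omega)=1 .
\]
If $\chi$ were evaluation at a point $(\xi,\xi')$, then \eqref{zero} would give $\hat\pi(\xi)=0$, and hence $F(\xi,\xi')=0$. Therefore $\chi\notin M\times M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} R. M. Aron, B. J. Cole, and T. W. Gamelin, {\it Weak-star continuous analytic functions}, Canad.\ J.\ Math.\ {\bf 47} (1995), 673--683.

\bibitem{Birtel} F. T. Birtel, {\it Slice algebras of bounded analytic functions}, Math.\ Scand.\ {\bf 21} (1967), 54--60.

\bibitem{Bishop} E. Bishop, {\it Subalgebras of functions on a Riemann surface}, Pacific J.\ Math.\ {\bf 8} (1958), 29--50.

\bibitem{Browder} A. Browder, {\it Introduction to Function Algebras}, Benjamin, New York, 1969.

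\bibitem{Brudnyi} A. Brudnyi, {\it Banach-valued holomorphic functions on the maximal ideal space of $H^\infty$}, Invent.\ Math.\ {\bf 193} (2013), 187--227; arXiv:1103.2347.

\bibitem{Cole} B. J. Cole, {\it One-point parts and the peak point conjecture}, Ph.D. dissertation, Yale University, 1968.

\bibitem{CGI} B. J. Cole, S. N. Ghosh, and A. J. Izzo, {\it A hull with no nontrivial Gleason parts}, Indiana Univ.\ Math.\ J.\ {\bf 67} (2018), 739--752.

\bibitem{Davie} A. M. Davie, {\it The approximation problem for Banach spaces}, Bull.\ London Math.\ Soc.\ {\bf 5} (1973), 261--266.

\bibitem{Eifler} L. Eifler, {\it The slice product of function algebras}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 23} (1969), 559--564.

\bibitem{Enflo} P. Enflo, {\it A counterexample to the approximation problem in Banach spaces}, Acta Math.\ {\bf 130} (1973), 309--317.

\bibitem{Gamelin} T. W. Gamelin, {\it Uniform Algebras and Jensen Measures}, Cambridge University Press, Cambridge, 1978.

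\bibitem{Garling} D. J. H. Garling, {\it On martingales with values in a complex Banach space}, Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 104} (1988), 399--406.

\bibitem{Groth} A. Grothendieck, {\it Produits tensoriels topologiques et espaces nucl\'eaires}, Mem.\ Amer.\ Math.\ Soc.\ {\bf 16} (1955).

\bibitem{HL} H. Helson and D. Lowdenslager, {\it Prediction theory and Fourier series in several variables}, Acta Math.\ {\bf 99} (1958), 165--202.

\bibitem{Milne} H. Milne, {\it Banach space properties of uniform algebras}, Bull.\ London Math.\ Soc.\ {\bf 4} (1972), 323--326.

\bibitem{Muroga} S. Muroga, {\it Threshold Logic and Its Applications}, Wiley, New York, 1971.

\bibitem{Zag} A. Zagorodnyuk, {\it Spectra of algebras of entire functions on Banach spaces}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 134} (2006), 2559--2569.

\bibitem{Hinf} {\it A cohomological obstruction to the approximation property in $H^\infty(\D)$}, preprint, 2026, arXiv:2612.20622.

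\end{thebibliography}
\end{document}
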